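\documentclass{amsart}
\usepackage{amssymb,tikz}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pj}{\mathcal P_{\!\mu}}
\newcommand{\fk}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral projection for the twisted Laplacian]{$L^p$--$L^q$ bounds on the spectral projection associated with the twisted Laplacian beyond the range $p\le 2\le q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^p$--$L^q$ norm of the spectral projection $\pj$ of the twisted Laplacian on $\C^d$ for $1\le p\le q\le\infty$. For $d=1$ we find its exact order, logarithmic factors included, for every such pair. For $d\ge2$ we find the exact order when $p\le2\le q$, and the optimal power of $\mu$ outside two thin triangles along the diagonal. In part of these triangles the expected formula fails. As an application, we disprove the Bochner--Riesz conjecture for the twisted Laplacian for every $d\ge2$.
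\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. The twisted Laplacian on $\C^d\cong\R^{2d}$ is the operator
\[
L=-\sum_{j=1}^d\Big(\big(\partial_{x_j}-\tfrac i2y_j\big)^2+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big).
\]
Its spectrum is $2\N_0+d$. The projection $\pj$ onto the eigenspace with eigenvalue $\mu=2k+d$ has the kernel
\[
(2\pi)^{-d}L_k^{d-1}\big(\tfrac12|z-z'|^2\big)\,e^{-\frac14|z-z'|^2}e^{-\frac i2\im z\cdot\bar z'},
\]
where $L^{d-1}_k$ is a Laguerre polynomial (see \cite{Th93}). Hence $\pj$ is bounded from $L^p$ to $L^q$ for all $1\le p\le q\le\infty$. The problem is to find how the norm $\|\pj\|_{p\to q}$ depends on $\mu$. Throughout, $\mu$ is large, and we set
\begin{multline*}
\varrho(p,q)=\max\Big\{-\tfrac12\big(\tfrac1p-\tfrac1q\big),\ \ d\big(\tfrac1p-\tfrac1q\big)-1,\\
d\big(\tfrac1p+\tfrac1q\big)-\tfrac{2d+1}2,\ \ \tfrac{2d-1}2-d\big(\tfrac1p+\tfrac1q\big)\Big\}.
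\end{multline*}

After work of Thangavelu \cite{Th93}, Ratnakumar, Rawat, and Thangavelu \cite{RRT}, and Stempak and Zienkiewicz \cite{SZ}, the sharp bound
\begin{equation}\label{KR}
\|\pj\|_{2\to q}=\|\pj\|_{q'\to2}\lesssim\mu^{\varrho(2,q)},\qquad 2\le q\le\infty,
\end{equation}
was obtained by Koch and Ricci \cite{KR}. Jeong, Lee, and Ryu \cite[Theorem 1.2]{JLR} proved that, for $1\le p\le2\le q\le\infty$,
\begin{equation}\label{JLR}
\|\pj\|_{p\to q}\lesssim\mu^{\varrho(p,q)}\quad\text{if and only if}\quad(1/p,1/q)\notin\mathcal S.
\end{equation}
Here $\mathcal S$ is a union of two segments, defined below, on which they obtained Lorentz space estimates.

When $p$ and $q$ lie on the same side of $2$, the available results come from the Bochner--Riesz problem and concern $p=q$. Lee and Ryu \cite{LR} proved sharp $L^p$ estimates for $p>2(3d+1)/(3d-1)$, provided that the kernel is cut off away from the set $|z-z'|=2\sqrt\mu$, where it degenerates. Jeong, Lee, and Ryu \cite{JLR2} removed this restriction for $d=1$. Their estimates give $\|\pj\|_{4\to4}\lesssim_\epsilon\mu^\epsilon$ in that case.

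This paper treats the whole range $p\le q$. To describe the results we use the points
\begin{gather*}
\fk O=\Big(\frac12,\frac12\Big),\quad
\fk A=\Big(\frac{2d+3}{4d+2},\frac12\Big),\quad
\fk B=\Big(\frac{4d^2+8d-1}{4d(2d+1)},\frac{2d-1}{4d}\Big),\\
\fk C=\Big(1,\frac{2d-1}{4d}\Big),\quad
\fk G=\Big(\frac{3d-1}{6d+2},\frac{3d-1}{6d+2}\Big),\quad
\fk H=\Big(\frac{6d-1}{12d+2},\frac{6d-3}{12d+2}\Big),
\end{gather*}
and the duality map $(a,b)'=(1-b,1-a)$.

\begin{defn}
Let $\mathcal S=[\fk B,\fk C]\cup[\fk B',\fk C']$. For $d\ge2$, let $\mathcal E$ be the closed triangle $\fk O\fk G\fk H$ with the sides $[\fk O,\fk H]$ and $[\fk H,\fk G]$ deleted (Figure \ref{fig}). Set
\[
\sigma(p,q)=\begin{cases}
\frac{2d-1}{4d},&(1/p,1/q)\in\mathcal S,\\[2pt]
\big|\frac1p-\frac12\big|,&d=1\text{ and }\frac43\le p=q\le4,\\[2pt]
0,&\text{otherwise}.
\end{cases}
\]
\end{defn}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=6.5,font=\small]
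\fill[gray!55] (.5,.5)--(5/14,5/14)--(11/26,9/26)--cycle;
\fill[gray!55] (.5,.5)--(9/14,9/14)--(17/26,15/26)--cycle;
\draw (0,0)--(1,0)--(1,1)--cycle;
\draw[dotted] (.5,0)--(.5,.5)--(1,.5);
\draw (3/8,3/8)--(5/8,9/40)--(31/40,3/8)--(5/8,5/8);
\draw[dashed] (31/40,3/8)--(1,3/8) (5/8,9/40)--(5/8,0);
\node[above left] at (.5,.5) {$\fk O$};
\node[left] at (5/14,5/14) {$\fk G$};
\node[below] at (11/26,9/26) {$\fk H$};
\node[above right] at (.7,.5) {$\fk A$};
\node[above right] at (.5,.3) {$\fk A'$};
\node[below right] at (31/40,3/8) {$\fk B$};
\node[right] at (5/8,9/40) {$\fk B'$};
\node[right] at (1,3/8) {$\fk C$};
\node[below] at (5/8,0) {$\fk C'$};
\node[below] at (0,0) {$(0,0)$};
\node[right] at (1,1) {$(1,1)$};
\end{tikzpicture}
\caption{The $(1/p,1/q)$ plane for $d=2$. The set $\mathcal S$ is dashed, and $\mathcal E$, $\mathcal E'$ are shaded.}
\label{fig}
\end{figure}

Our main result is the following.

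\begin{thm}\label{main}
Let $1\le p\le q\le\infty$.
\begin{enumerate}
\item[$(i)$] If $d=1$, then
\begin{equation}\label{exact}
\|\pj\|_{p\to q}\sim\mu^{\varrho(p,q)}(\log\mu)^{\sigma(p,q)}.
\end{equation}
\item[$(ii)$] If $d\ge2$, then \eqref{exact} holds when $p\le2\le q$, and also when $\max(q,p')\ge\frac{2(2d+1)}{2d-1}$.
\item[$(iii)$] If $d\ge2$ and $(1/p,1/q)\notin\mathcal E\cup\mathcal E'$, then for every $\epsilon>0$
\[
\mu^{\varrho(p,q)}\lesssim\|\pj\|_{p\to q}\lesssim_\epsilon\mu^{\varrho(p,q)+\epsilon}.
\]
\end{enumerate}
\end{thm}

It is natural to expect that $\|\pj\|_{p\to q}=\mu^{\varrho(p,q)+o(1)}$ for all $p\le q$ and all $d$. This is false in every dimension not covered by $(i)$.

\begin{thm}\label{fail}
Let $d\ge2$ and $2\le p\le q<\infty$. Then $\|\pj\|_{p\to q}\gtrsim\mu^{\max(\varrho_1,\varrho_2)}$, where
\begin{align*}
\varrho_1&=\frac16\Big(d-\frac{2d+1}q\Big)-\frac{2d+11}{12}\Big(\frac1p-\frac1q\Big),\\
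\varrho_2&=\frac3{17}\Big(d-\frac{2d+1}q\Big)-\frac{3d+17}{17}\Big(\frac1p-\frac1q\Big).
\end{align*}
In particular, $\|\pj\|_{p\to q}$ exceeds $\mu^{\varrho(p,q)}$ by a power of $\mu$ in each of the cases
\begin{gather}
p=q,\qquad 2+\frac1d<q<\frac{2(28d-3)}{28d-17};\label{diag}\\
q=\frac{2d+1}{2d-1}\,p',\qquad\frac{4d}{2d-1}\le q<\frac{2(10d+1)}{5(2d-1)}.\label{line}
\end{gather}
\end{thm}

We do not determine the true growth inside $\mathcal E\cup\mathcal E'$, nor whether the factor $\mu^\epsilon$ in $(iii)$ can be dropped. For example, let $d=2$. On the diagonal, $\varrho$ is the correct exponent for $q\ge14/5$ and is incorrect for $5/2<q<106/39$. On the line $q=5p'/3$, it is correct for $q\ge26/9$ and incorrect for $8/3\le q<14/5$.

Theorem \ref{fail} has a consequence for the Bochner--Riesz means $S_R^\alpha(L)=(1-L/R)_+^\alpha$, $\alpha\ge0$. It has been conjectured (see \cite{LR,JLR2}) that they are uniformly bounded on $L^p$, $p\ne2$, exactly when $\alpha>\max\{0,\,2d|\frac1p-\frac12|-\frac12\}$. This was proved for $d=1$ in \cite{JLR2}. The analogous conjecture for the Hermite operator was disproved in \cite{LR}.

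\begin{cor}\label{BR}
Let $d\ge2$, $1<p<\infty$, and $q=\max(p,p')$. If $\sup_R\|S_R^\alpha(L)\|_{p\to p}<\infty$, then $\alpha\ge\frac3{17}\big(d-\frac{2d+1}q\big)$. Hence the conjecture fails whenever $q$ lies in the interval in \eqref{diag}.
\end{cor}

We use the representation of $\pj$ by the propagator from \cite{JLR}. The reduction to oscillatory integral operators away from $|z-z'|=2\sqrt\mu$ follows \cite{LR}, and the estimates for those operators are due to H\"ormander \cite{Ho}, Guth, Hickman, and Iliopoulou \cite{GHI}, and Gao, Wu, and Xi \cite{GWX}. Near that set, for $d=1$, we use the angular decomposition and scaling of \cite{JLR2}, and we gain a power of the scale so that the pieces can be summed without loss. For $d\ge2$ we remove the degeneracy by composing with a randomly chosen free propagator.

The logarithm on the diagonal corresponds to the Euclidean results of C\'ordoba \cite{Co} and Keich \cite{Ke}. Theorem \ref{fail} rests on Kakeya compression, a mechanism found by Bourgain \cite{Bo} and developed for general phases by Guo, Wang, and Zhang \cite{GWZ}. Our example is explicit. In $\R^4$ it reaches $q=106/39$, while their general construction reaches $35/13$.

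Section 2 collects the kernel and oscillatory integral estimates. The upper and lower bounds in Theorem \ref{main} are proved in Sections 3 and 4. Section 5 contains the proofs of Theorem \ref{fail} and Corollary \ref{BR}.

\section{Preliminaries}

From now on $n=2d$, the letters $x,y$ denote points of $\C^d$, and $\ip xy=\re x\cdot\bar y$. We write $D=-i\nabla$, and $N$ is an arbitrarily large number.

\subsection{Representation formula and the kernel}
For a function $\eta$ on $\R/\pi\mathbb Z$ let $\widehat\eta(m)=\pi^{-1}\int\eta(t)e^{-imt}dt$ and
\begin{equation}\label{spec}
\pj[\eta]=\frac1\pi\int_{\R/\pi\mathbb Z}\eta(t)e^{it(\mu-L)}dt=\sum_{\mu'}\widehat\eta(\mu'-\mu)\mathcal P_{\!\mu'}.
\end{equation}
Then $\pj[1]=\pj$. By orthogonality, \eqref{KR}, and duality,
\begin{equation}\label{orth}
\|\pj[\eta]\|_{p\to2}^2+\|\pj[\eta]\|_{2\to p'}^2\lesssim\sum_{\mu'}|\widehat\eta(\mu'-\mu)|^2(\mu')^{2\varrho(p,2)},\quad1\le p\le2.
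\end{equation}

Let $T[\eta]$ be the operator $\pj[\eta]$ written in the variable $x=z/\sqrt\mu$, and let $T=T[1]$. Thus
\begin{equation}\label{scale}
\|\pj[\eta]\|_{p\to q}=\mu^{d(\frac1q-\frac1p)}\|T[\eta]\|_{p\to q}.
\end{equation}
The kernel of $T[\eta]$ is $e^{-\frac{i\mu}2\ip x{iy}}K_\eta(|x-y|)$. If $\eta$ vanishes near $0$, the formula for the kernel of $e^{-itL}$ (see \cite{Th93,JLR}) gives
\begin{equation}\label{ker}
K_\eta(r)=c_d\,\mu^d\int\eta(t)(\sin t)^{-d}e^{i\mu(t+\frac{r^2}4\cot t)}dt.
\end{equation}
Any operator with kernel $e^{-\frac{i\mu}2\ip x{iy}}F(x-y)$ commutes with the twisted translations $f\mapsto e^{-\frac{i\mu}2\ip\cdot{ia}}f(\cdot-a)$. So, if $F$ is supported in a ball of radius $O(h)$ and $p\le q$, its $L^p$--$L^q$ norm is comparable to its norm on functions supported in $B(0,h)$. We use this repeatedly.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and let $\psi=\chi-\chi(2\,\cdot)$. Let $h_0$ be a small dyadic constant, and let $h_1\sim\mu^{-1}$ and $h_2\sim\mu^{-1/3}$ be dyadic. For dyadic $h$ put
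\begin{gather*}
\psi_h(t)=\psi(t/h),\qquad\varphi_h(t)=\psi((t-\tfrac\pi2)/h),\\
\psi_*(t)=\chi(t/h_1),\qquad\varphi_*(t)=\chi((t-\tfrac\pi2)/h_2),\qquad\varphi(t)=\chi((t-\tfrac\pi2)/h_0).
\end{gather*}
On $\R/\pi\mathbb Z$ we then have
\begin{equation}\label{decomp}
1=\psi_*+\sum_{h_1<h\le h_0}\psi_h+\psi^0+\varphi,\qquad\varphi=\varphi_*+\sum_{h_2<h\le h_0}\varphi_h,
\end{equation}
where $\psi^0$ is smooth and vanishes near $0$ and $\pi/2$. Finally, set
\[
g(r)=\arcsin\tfrac r2+\tfrac r2\sqrt{1-r^2/4},\qquad b=h^{-2}(1-r^2/4).
\]

\begin{lemma}\label{kernel}
For the pieces in \eqref{decomp},
\begin{align*}
K_{\psi_h}(r)&=\mu^dh^{1-d}\Big\{(\mu h)^{-\frac12}\sum_\pm e^{\pm i\mu g(r)}a_\pm(r/h)+O\big((\mu h(1+r/h))^{-N}\big)\Big\},\\
K_{\varphi_h}(r)&=\mu^dh\Big\{(\mu h^3)^{-\frac12}\sum_\pm e^{\pm i\mu g(r)}a_\pm(b)+O\big((\mu h^3(1+|b|))^{-N}\big)\Big\},\\
K_{\psi^0}(r)&=\mu^{d-\frac12}\sum_\pm e^{\pm i\mu g(r)}a_\pm(r)+O\big((\mu(1+r))^{-N}\big).
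\end{align*}
The functions $a_\pm$ vary from line to line and have derivatives bounded uniformly in $h,\mu$. They are supported in $[\frac1{20},4]$ in the first two lines, and in a fixed compact subset of $(0,2)$ in the third. Moreover,
\[
|K_{\psi_*}(r)|\lesssim\mu^{2d-1}(1+\mu r)^{-N},\qquad|K_{\varphi_*}(r)|\lesssim\mu^dh_2(1+|b|)^{-N},
\]
where $b$ is formed with $h=h_2$.
\end{lemma}

\begin{proof}
The $t$-derivative of $t+\frac{r^2}4\cot t$ is $1-r^2/(4\sin^2t)$. For $0<r<2$ the critical points modulo $\pi$ are $\pm\arcsin(r/2)$, and the critical values are $\pm g(r)$.

For $\psi_h$ substitute $t=hs$, so that the large parameter is $\mu h$. If $r/h\notin[\frac13,3]$, the derivative has size $\gtrsim1+(r/h)^2$ and we integrate by parts. If $r/h\in[\frac1{20},4]$, the critical points are uniformly nondegenerate in $s$, and we apply stationary phase with parameters (see \cite[Section 1.1]{So}). The same argument, without scaling, applies to $\psi^0$.

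For $\varphi_h$ and $\varphi_*$ substitute $t=\frac\pi2+hs$. The phase becomes $\frac{\mu\pi}2+\mu h^3\Theta(s)$, where
\[
\Theta'(s)=\sec^2(hs)\big(b-h^{-2}\sin^2(hs)\big).
\]
On the support of $\psi$ this has size $\gtrsim1+|b|$ if $b\notin[\frac1{18},2]$. For $b\in[\frac1{20},4]$ the critical points are uniformly nondegenerate. This gives the formula for $\varphi_h$. For $\varphi_*$, integrate by parts if $|b|\ge2$ and use the trivial bound otherwise.

Lastly, \eqref{KR} gives $\|\mathcal P_{\!\mu'}\|_{1\to\infty}\lesssim(\mu')^{d-1}$, so \eqref{spec} gives $|K_{\psi_*}|\lesssim\mu^{2d-1}$. For $r\ge3h_1$ write $\psi_*=\sum_{h\le h_1}\psi_h$ a.e. Integration by parts bounds the terms by $\mu^dh^{1-d}(\mu r^2/h)^{-N}$, and we sum in $h$.
\end{proof}

In particular, $K:=K_1$ satisfies $|K(r)|\lesssim(\mu r)^{-N}$ for $r\ge3$. Covering $\C^d$ by unit balls and using twisted translations, we get
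\begin{equation}\label{loc}
\|T\|_{p\to q}\lesssim\|1_{B(0,4)}T1_{B(0,1)}\|_{p\to q}+\mu^{-N}\lesssim\|T\|_{p_0\to q}+\mu^{-N},\quad p_0\le p\le q.
\end{equation}

For lower bounds we use the classical asymptotics of Laguerre functions (\cite[p.~422]{Mu}; see \cite[Lemma 4.2]{JLR}). In our normalization it says that, for fixed $r_0<2$ and $\mu^{-1}\le r\le r_0$,
\begin{equation}\label{asym}
K(r)=c\,\mu^{d-\frac12}r^{\frac12-d}\Big\{(1-r^2/4)^{-\frac14}\cos(\mu g(r)+\vartheta)+O\big((\mu r)^{-1}\big)\Big\}.
\end{equation}
Here $|c|\sim1$ and $\vartheta\in\R$ do not depend on $r$.

\subsection{Estimates for oscillatory integral operators}
Call a smooth real function $\Psi(x,y)$ on an open subset of $\R^n\times\R^n$ \emph{elliptic} if, for each $x$, the map $y\mapsto\nabla_x\Psi(x,y)$ has rank $n-1$ and takes values in a hypersurface with definite second fundamental form. For a smooth $a$ compactly supported in that set, let
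\[
S_\lambda f(x)=\int e^{i\lambda\Psi(x,y)}a(x,y)f(y)\,dy.
\]

\begin{thm}\label{osc}
If $\Psi$ is elliptic and $\lambda\gtrsim1$, then $\|S_\lambda\|_{p\to q}\lesssim\lambda^{-n/q}\ell(\lambda)$ in each of the following cases.
\begin{enumerate}
\item[$(a)$] $d=1$, $q=3p'$, $4<q\le6$, and $\ell=1$.
\item[$(b)$] $d=1$, $p=q=4$, and $\ell(\lambda)=\log^{1/4}(2+\lambda)$.
\item[$(c)$] $d\ge2$, $(1/p,1/q)\in\{\fk G,\fk H\}$, and $\ell(\lambda)=\lambda^\epsilon$ with any $\epsilon>0$.
\end{enumerate}
\end{thm}

Cases $(a)$ and $(b)$ are in \cite{Ho}. Case $(c)$ is \cite[Theorem 1.2]{GHI} at $\fk G$ and \cite[Theorem 1.3]{GWX} at $\fk H$. Those papers take $y\in\R^{n-1}$. The form above follows by localizing, freezing one coordinate of $y$, and using Minkowski's inequality. The constants are uniform when $\Psi$ runs over a smooth family of elliptic phases with a compact parameter set, and $a$ over a bounded subset of $C^\infty$ with supports in a fixed compact set. This is a standard feature of the proofs, and is already needed to freeze a coordinate (see \cite[Section 1.2]{GHI}).

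The phases in Lemma \ref{kernel} are
\[
\Phi_\pm(x,y)=\pm g(|x-y|)-\tfrac12\ip x{iy},\qquad0<|x-y|<2.
\]
Write $x-y=2\omega\sin t$ with $|\omega|=1$ and $0<t<\pi/2$. Then $g'(|x-y|)=\cos t$, and
\begin{equation}\label{grad}
\nabla_x\Phi_\pm+\tfrac i2x=\pm e^{\pm it}\omega,\qquad\nabla_y\Phi_\pm=\mp\omega\cos t+\tfrac i2x.
\end{equation}
The first identity shows that $\Phi_\pm$ is elliptic.

\section{Proof of Theorem \ref{main}: Sufficiency part}

In the square $p\le2\le q$, by \eqref{JLR} and duality, only the segment $[\fk B,\fk C]$ remains. Outside the square, duality allows us to assume $2\le p\le q$.

\subsection*{The estimate on $[\fk B,\fk C]$}
For $\zeta\in\C$ let
\[
\eta^\zeta=h_1^\zeta\psi_*+\sum_{h_1<h\le h_0}h^\zeta\psi_h+\psi^0+h_2^\zeta\varphi_*+\sum_{h_2<h\le h_0}h^\zeta\varphi_h,
\]
so that $\eta^0=1$. Suppose first that $\re\zeta=d-\frac12$. By Lemma \ref{kernel} each term contributes $O(\mu^{d-1/2})$ to $K_{\eta^\zeta}$. The main terms have boundedly overlapping supports, and the errors sum geometrically. Hence
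\[
\|\pj[\eta^\zeta]\|_{1\to\infty}\lesssim\mu^{-1/2}.
\]

Next suppose that $\re\zeta=-\frac12$. A term at scale $h$ has Fourier coefficients $O(h^{1/2}(1+h|m|)^{-N})$. Summing in $h$, we get
\[
|\widehat{\eta^\zeta}(m)|\lesssim(1+|m|)^{-1/2}(1+|m|/\mu)^{-N}.
\]
For $1\le p_0\le\frac{4d+2}{2d+3}$ we have $\varrho(p_0,2)=\frac d{p_0}-\frac{d+1}2>-\frac12$. So \eqref{orth} gives
\[
\|\pj[\eta^\zeta]\|_{p_0\to2}\lesssim\mu^{\frac d{p_0}-\frac{d+1}2}(\log\mu)^{1/2}.
\]

Apply Stein's interpolation theorem at $\zeta=0$, where the second estimate has weight $\theta=\frac{2d-1}{2d}$. For $1/q=\theta/2$ and $1/p=\theta/p_0+1-\theta$ we obtain
\[
\|\pj\|_{p\to q}\lesssim\mu^{d(\frac1p+\frac1q)-\frac{2d+1}2}(\log\mu)^{\frac{2d-1}{4d}}.
\]
As $p_0$ varies, these pairs fill $[\fk B,\fk C]$.

\subsection*{Reduction of the case $2\le p\le q$}
Let $\beta(q)=d-\frac12-\frac{2d}q$. By \eqref{scale}, the bound $\|T\|_{p\to q}\lesssim\mu^{\beta(q)}$ corresponds to the last of the four expressions defining $\varrho$.

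\begin{prop}\label{key}
In each case of Theorem \ref{osc}, $\|T\|_{p\to q}\lesssim\mu^{\beta(q)}\ell(\mu)$.
\end{prop}

We first deduce the remaining upper bounds. If $q\ge\frac{2(2d+1)}{2d-1}$, then \eqref{KR} and \eqref{loc} give $\|T\|_{p\to q}\lesssim\mu^{\beta(q)}$ for $2\le p\le q$. This completes $(ii)$.

Let $d=1$. Case $(a)$ and \eqref{loc} give the same bound whenever $4<q\le6$ and $3p'\le q$, $p\le q$. What remains is the triangle $\fk O\fk G\fk A'$, where $\fk G=(\frac14,\frac14)$ and $\varrho=-\frac12(\frac1p-\frac1q)$. Off the diagonal we interpolate $(a)$ with $\|\pj\|_{2\to2}=1$. On the diagonal we use $(b)$ instead, which gives $(\log\mu)^{1/2-1/p}$. This proves $(i)$.

Let $d\ge2$. The first expression in $\varrho$ is attained at the three points $\fk O,\fk H,\fk A'$. The last is attained at the five points $\fk G,\fk H,\fk A',(\frac12,0),(0,0)$. By $(c)$ and $(ii)$, the upper bound in $(iii)$ holds at all these points. Interpolation extends it to the two convex hulls, which cover $\{2\le p\le q\}\setminus\mathcal E$.

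The rest of this section is the proof of Proposition \ref{key}.

\subsection*{Estimates away from $t=\pi/2$}
Since $p\ge2$, Young's inequality gives
\[
\|T[\psi_*]\|_{p\to q}\lesssim\mu^{\frac np-\frac nq-1}\le\mu^{\beta(q)}.
\]
For the main terms of $T[\psi_h]$ we may assume that $f$ is supported in $B(0,h)$. Substitute $(x,y)=h(X,Y)$. The phases $h^{-1}\Phi_\pm(hX,hY)$ are elliptic, and they extend smoothly to $h=0$, where they equal the elliptic phases $\pm|X-Y|$. Theorem \ref{osc} with $\lambda=\mu h$ therefore gives the bound
\[
\mu^{d-\frac12}h^{\frac12-d}h^{n(1-\frac1p+\frac1q)}(\mu h)^{-\frac nq}\ell(\mu)=\mu^{\beta(q)}h^{d+\frac12-\frac np}\ell(\mu).
\]
By Young's inequality the error term obeys the same bound. The exponent of $h$ is at least $\frac12$, so we can sum in $h$. The operator $T[\psi^0]$ is treated in the same way, without scaling. Only $T[\varphi]$ remains.

\subsection*{Estimate for $T[\varphi]$ when $d=1$}
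Here $q=3p'$ and $4\le q\le6$. The error term of $K_{\varphi_h}$ has $L^{q/4}(\C)$ norm $O(\mu h^{1+8/q}(\mu h^3)^{-N})$. So its $L^p$--$L^q$ operator norm is
\begin{equation}\label{err}
O\big(\mu^{\beta(q)}h^{\frac2q-\frac12}(\mu h^3)^{-1}\big).
\end{equation}
The same bound holds for $T[\varphi_*]$ with $h=h_2$.

Let $M$ be one of the two main terms, with kernel $\mu^{1/2}h^{-1/2}e^{i\mu\Phi_\pm}a_\pm(b)$. Choose a maximal $h$-separated set $\{\omega_\nu\}$ on the unit circle. A smooth partition of unity in $\omega=(x-y)/|x-y|$ at scale $h$ gives $M=\sum_\nu M_\nu$, with $O(h^{-1})$ terms.

Call $a(x,y)$ \emph{$\nu$-adapted} if it is bounded and satisfies two conditions. First, it is supported where $|y|\le2h$, $|x-2\omega_\nu|\lesssim h$, and $\frac1{20}\le b\le4$. Second, each derivative in $x$ or $y$ costs $O(h^{-2})$ in the direction $\omega_\nu$ and $O(h^{-1})$ in the direction $i\omega_\nu$. Let $U_a$ be the operator with kernel $\mu^{1/2}h^{-1/2}e^{i\mu\Phi_\pm}a$. For $f$ supported in $B(0,h)$ we have $M_\nu f=U_{a_\nu}f$ with a $\nu$-adapted $a_\nu$. We claim that
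\begin{equation}\label{cap}
\|U_a\|_{p\to q}\lesssim h^{\frac6q-\frac12}\mu^{\beta(q)}\ell(\mu)\qquad\text{for $\nu$-adapted $a$}.
\end{equation}

To see this, rotate so that $\omega_\nu=1$, and put $x=2+h^2X_1+ihX_2$ and $y=h^2Y_1+ihY_2$. Then
\[
b=Y_1-X_1-\tfrac14(X_2-Y_2)^2-\tfrac{h^2}4(X_1-Y_1)^2,
\]
and $|X_2|,|Y_2|,|X_1-Y_1|\lesssim1$ on the support of $a$. Let $G(u)=\arcsin u-u\sqrt{1-u^2}=\frac23u^3+O(u^5)$. Then $\Phi_\pm=\pm\frac\pi2+hY_2+h^3\Psi_h$, where
\[
\Psi_h=\mp h^{-3}G(h\sqrt b)+\tfrac12(X_1Y_2-X_2Y_1).
\]
Translating $X_1$ and $Y_1$ by the same amount changes $\Psi_h$ by a function of $X$ plus a function of $Y$. So we may assume that $X$ and $Y$ are bounded.

The phase $\Psi_h$ is elliptic for $h>0$ because $\Phi_\pm$ is, and it extends smoothly to $h=0$. With $\xi=\pm\sqrt b-\frac12(X_2-Y_2)$, a computation gives
\[
\nabla_X\Psi_0=\big(\xi+\tfrac12X_2,\ -\tfrac12\xi^2-\tfrac12X_1\big),\qquad\partial_{Y_1}\xi\ne0.
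\]
Thus $\Psi_0$ is elliptic too. Theorem \ref{osc} with $\lambda=\mu h^3$ bounds $\|U_a\|_{p\to q}$ by a multiple of $\mu^{1/2}h^{-1/2}h^{12/q}(\mu h^3)^{-2/q}\ell(\mu)$, which is \eqref{cap}.

\emph{Case $(a)$.} Summing \eqref{cap} in $\nu$ and adding \eqref{err}, we get
\[
\|T[\varphi_h]\|_{p_1\to q_1}\lesssim h^{\frac6{q_1}-\frac32}\mu^{\beta(q_1)},\qquad4<q_1=3p_1'\le6.
\]
On the other hand, \eqref{orth} gives $\|T[\varphi_h]\|_{2\to6}\lesssim h^{1/2}\mu^{\beta(6)}$. Given $q\in(4,6]$, interpolate these two bounds with $q_1$ close to $4$. The result is $\|T[\varphi_h]\|_{p\to q}\lesssim h^c\mu^{\beta(q)}$ for some $c>0$. The same holds for $\varphi_*$, and we sum in $h$.

\emph{Case $(b)$.} Now the terms \eqref{err} have a bounded sum. So it is enough to show that
\begin{equation}\label{gain}
\|M\|_{4\to4}\lesssim h^{1/4}(\log\mu)^{1/4}.
\end{equation}
Let $f$ be supported in $B(0,h)$. Set $\xi_\nu=-i\mu\omega_\nu$ and
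\[
f_\nu=\big(1+(\mu h)^{-2}|D-\xi_\nu|^2\big)^{-1}f.
\]
The points $\xi_\nu$ are $\mu h$-separated, so $\sum_\nu\|f_\nu\|_2^2\lesssim\|f\|_2^2$. Also $\|f_\nu\|_\infty\lesssim\|f\|_\infty$. By interpolation, $\sum_\nu\|f_\nu\|_4^4\lesssim\|f\|_4^4$.

By \eqref{grad},
\[
h^{-1}(\nabla_y\Phi_\pm-i\omega_\nu)=\mp\sqrt b\,\omega+\tfrac i{2h}(x-2\omega_\nu).
\]
Multiplication by this function preserves $\nu$-adapted functions. So does $(\mu h)^{-1}D_y$, because $\mu h^3\gtrsim1$. Write $f=(1+(\mu h)^{-2}|D-\xi_\nu|^2)f_\nu$ and integrate by parts. This gives $M_\nu f=U_{\tilde a_\nu}f_\nu$ with a $\nu$-adapted $\tilde a_\nu$. The functions $M_\nu f$ have boundedly overlapping supports, so \eqref{cap} yields
\[
\|Mf\|_4^4\lesssim\sum_\nu\|U_{\tilde a_\nu}f_\nu\|_4^4\lesssim h^4\log\mu\,\|f\|_4^4.
\]

For general $f$, tile $\C$ by squares $Q$ of side $h$. By twisted translation the last bound applies to each $1_Qf$. Every point lies in the support of $O(h^{-1})$ of the functions $M(1_Qf)$. H\"older's inequality thus costs a factor $h^{-3/4}$, and \eqref{gain} follows.

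\subsection*{Estimate for $T[\varphi]$ when $d\ge2$}
For a real symmetric $n\times n$ matrix $A$ let $W_A=e^{-i\ip{AD}D/(2\mu)}$. The next lemma says that $W_A$ is almost bounded on $L^p$ for a typical $A$. Its proof is a form of the classical $L^4$ biorthogonality argument (compare \cite{Co}).

\begin{lemma}\label{avg}
Let $\mathcal U$ be a ball in the space of symmetric matrices, and let $F=\chi(|D|/\mu^2)f$. For $2\le p\le4$,
\[
\int_{\mathcal U}\|W_AF\|_p^p\,dA\lesssim\log\mu\,\|f\|_p^p.
\]
\end{lemma}

\begin{proof}
The case $p=2$ is clear, so by interpolation we may take $p=4$. Choose $w\in C_c^\infty$ with $w\ge1_{\mathcal U}$. Expanding the fourth power, we find that $\int w(A)\|W_AF\|_4^4\,dA$ is a constant multiple of
\[
\iiint\widehat F(\xi)\overline{\widehat F(\xi+u)}\widehat F(\xi+u+v)\overline{\widehat F(\xi+v)}\,m(u,v)\,d\xi\,du\,dv,
\]
where
\[
m(u,v)=\chi\Big(\frac{|u|}{4\mu^2}\Big)\chi\Big(\frac{|v|}{4\mu^2}\Big)\int w(A)e^{-i\ip{Au}v/\mu}dA.
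\]
Write $m(u,v)=\iint\kappa(y,z)e^{i(\ip vy+\ip uz)}dy\,dz$. The expression becomes
\[
\iiint\kappa(y,z)F(x)\overline{F(x+y)}F(x+y+z)\overline{F(x+z)}\,dx\,dy\,dz,
\]
which is at most $\|\kappa\|_1\|F\|_4^4$ in absolute value.

Split $m$ smoothly into a piece with $|u|\lesssim\mu^{-1}$ and $O(\log\mu)$ pieces with $|u|\sim r$, where $\mu^{-1}\lesssim r\lesssim\mu^2$. Substitute $u=ru'$ and $v=\mu v'/r$, with $r=\mu^{-1}$ for the first piece. The integral in $m$ is $\widehat w$ evaluated at the symmetric part of $u'\otimes v'$, a matrix of norm $\sim|u'||v'|$. Hence the rescaled pieces form a bounded set of Schwartz functions. It follows that $\|\kappa\|_1\lesssim\log\mu$.
\end{proof}

We now show that $T[\varphi]W_A^{-1}$ is nondegenerate when $A$ lies in a small ball $\mathcal U$ about the identity $I$. We fix $\mathcal U$ and $h_0$ small, depending only on $d$. The operator $W_A^{-1}$ is convolution with a multiple of $\mu^de^{-i\mu\ip{A^{-1}\cdot}\cdot/2}$. Evaluating a Gaussian integral, we see from \eqref{ker} that $T[\varphi]W_A^{-1}$ has the kernel
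\[
\mu^d\int\varphi(t)c(t,A)e^{i\mu(t+Q(t,x,y))}dt.
\]
Here $c$ is smooth, and $Q$ is the critical value in $w\in\C^d$ of
\[
\tfrac14\cot t\,|x-w|^2-\tfrac12\ip x{iw}-\tfrac12\ip{A^{-1}(w-y)}{w-y}.
\]
The Hessian $\frac12\cot t\,I-A^{-1}$ is invertible. So $Q$ is a real quadratic form in $(x,y)$ which depends smoothly on $(t,A)$. At $(t,A)=(\frac\pi2,I)$ it equals $\frac18|x|^2+\frac12\ip{ix}y$. Thus, for $A\in\mathcal U$ and $|t-\frac\pi2|\le2h_0$, we have $Q_{xx}\ge\frac18I$ and $Q_{xy}$ is invertible.

Let $v=\nabla_xQ+\frac i2x$. At the critical point, $v=\frac12(\cot t+i)(x-w)$ and $\partial_tQ=-|x-w|^2/(4\sin^2t)$. Therefore $\partial_tQ=-|v|^2$ and $\partial_tv=-\nabla_x|v|^2$. It follows that
\[
\partial_t(t+Q)=1-|v|^2,\qquad\partial_t^2(t+Q)=4\ip{Q_{xx}v}v\ge\tfrac12|v|^2.
\]
So there is at most one critical point $t(x,y)$. It satisfies $|v|=1$ and is uniformly nondegenerate. Also, $|v|\sim|y|$ when $|x|\le4$ and $|y|$ is large. By stationary phase, for $|x|\le4$ the kernel equals
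\[
\mu^{d-\frac12}e^{i\mu\Psi_A(x,y)}a(x,y)+O\big((\mu(1+|y|))^{-N}\big),
\]
where $\Psi_A$ is the critical value, and $a$ has bounded support and bounded derivatives.

Now $\nabla_x\Psi_A=v-\frac i2x$ lies on a unit sphere for fixed $x$. Its derivative in $y$ differs from $Q_{xy}$ by a matrix of rank at most one, so it has rank $n-1$. Hence $\Psi_A$ is elliptic, and Theorem \ref{osc} gives
\begin{equation}\label{chirp}
\|1_{B(0,4)}T[\varphi]W_A^{-1}\|_{p\to q}\lesssim\mu^{\beta(q)+\epsilon}\qquad\text{uniformly in }A\in\mathcal U.
\end{equation}

Given $f$, let $F$ be as in Lemma \ref{avg}. Since $2\le p\le4$ at $\fk G$ and $\fk H$, there is an $A\in\mathcal U$ with $\|W_AF\|_p\lesssim\log\mu\,\|f\|_p$. Applying \eqref{chirp} to $W_AF$ gives
\[
\|T[\varphi]F\|_{L^q(B(0,4))}\lesssim\mu^{\beta(q)+2\epsilon}\|f\|_p.
\]
For $|x|\le4$, the $y$-derivatives of order $j$ of the kernel of $T[\varphi]$ are $O(\mu^{d+j}(1+|y|)^{-N})$. This follows from \eqref{ker}, after integration by parts in $t$ when $|y|\ge10$. Since $f-F$ has frequencies $\gtrsim\mu^2$, we get $|T[\varphi](f-F)|\lesssim\mu^{-N}\|f\|_p$ on $B(0,4)$. In view of \eqref{loc}, this proves Proposition \ref{key}. \qed

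\section{Proof of Theorem \ref{main}: Sharpness}

\subsection*{The powers of $\mu$ and the logarithm on $\mathcal S$}
The function $f=z_1^ke^{-|z|^2/4}$ satisfies $Lf=\mu f$. By Stirling's formula, $\|f\|_p\sim\mu^{1/(2p)}\|f\|_\infty$. Hence $\|\pj\|_{p\to q}\gtrsim\mu^{-\frac12(\frac1p-\frac1q)}$.

Next, $\pj=e\,\pj e^{-L/\mu}$. The kernel of $e^{-L/\mu}$ is $O(\mu^de^{-\mu|z-z'|^2/4})$, so $\|e^{-L/\mu}\|_{1\to p}\lesssim\mu^{d/p'}$. Together with \eqref{scale}, this gives
\[
\|\pj\|_{p\to q}\gtrsim\mu^{-d/p'}\|\pj\|_{1\to q}=\mu^{d(\frac1p+\frac1q)-2d}\|K(|\cdot|)\|_{L^q(\C^d)}.
\]
By \eqref{asym}, $|K(r)|\gtrsim\mu^{d-\frac12}r^{\frac12-d}$ on a fixed proportion of each dyadic interval in $[C/\mu,1]$. Using $r\sim1$ and $r\sim\mu^{-1}$, we obtain
\[
\|K(|\cdot|)\|_q\gtrsim\mu^{d-\frac12}+\mu^{2d-1-\frac{2d}q}.
\]
When $q=\frac{4d}{2d-1}$, all the dyadic intervals contribute equally, and $\|K(|\cdot|)\|_q\gtrsim\mu^{d-\frac12}(\log\mu)^{1/q}$.

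These bounds give the second and third expressions in $\varrho$, and the logarithm on $[\fk B,\fk C]$. Duality gives the fourth expression and the logarithm on $[\fk B',\fk C']$. It remains to produce the logarithm on the diagonal when $d=1$.

\subsection*{A lower bound from families of circles}
By a \emph{circle} we mean a curve
\[
\gamma(s)=z+\frac{e^{is}-1}i\,v,\qquad z,v\in\C^d,\quad|v|=1.
\]
Fix a compact interval $J\subset[-1,0)$. Let $0<\tau\le\frac12$ with $\mu\tau$ large, and let $\delta=c_0(\mu\tau)^{-1/2}$, where $c_0>0$ is a small constant depending on $J$ and $d$. Let $S_\gamma$ be the $\delta$-neighborhood of $\gamma(J)$, and let $R_\gamma$ be the $\tau\delta$-neighborhood of $\gamma([0,\tau])$. The following is a version of Fefferman's randomization argument \cite{Fe}.

\begin{lemma}\label{tubes}
Let $\Gamma$ be a finite family of circles for which the sets $S_\gamma$ are disjoint. Let $U=\delta^{n-1}\#\Gamma$, and suppose that $|\bigcup_{\gamma\in\Gamma}R_\gamma|\le V$. Then, for $2\le p\le q<\infty$,
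\[
\|T\|_{p\to q}\gtrsim\tau^{\frac12}U^{\frac12-\frac1p}V^{\frac1q-\frac12}.
\]
\end{lemma}

\begin{proof}
Choose $0\le\chi_\gamma\le1$ supported in $S_\gamma$, with $\int\chi_\gamma\sim\delta^{n-1}$ and $|\nabla\chi_\gamma|\lesssim\delta^{-1}$. Let
\[
f_\gamma(y)=e^{-i\mu\Phi_+(\gamma(0),y)}\chi_\gamma(y).
\]
For $x\in R_\gamma$ and $y\in S_\gamma$, the distance $|x-y|$ stays in a fixed compact subset of $(0,2)$. So \eqref{asym} splits $Tf_\gamma(x)$ into terms with phases $\Phi_+$ and $\Phi_-$, and an error $O(\mu^{d-3/2}\delta^{n-1})$.

By \eqref{grad}, $\mathbf v(x,y)=\nabla_x\Phi_+(x,y)+\frac i2x$ is a unit vector. For $0<s-s'<\pi$ we have
\[
\gamma(s)-\gamma(s')=2\sin\tfrac{s-s'}2\,e^{i(s+s')/2}v,
\]
and hence $\mathbf v(\gamma(s),\gamma(s'))=\gamma'(s)$. Thus, for $y\in S_\gamma$ and $0\le s\le\tau$,
\[
\mathbf v(\gamma(s),y)=\gamma'(s)+O(\delta),\qquad\ip{\mathbf v(\gamma(s),y)}{\gamma'(s)}=1+O(\delta^2).
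\]
For $y,y'\in S_\gamma$ put $E=\Phi_+(\cdot,y)-\Phi_+(\cdot,y')$. Along $\gamma([0,\tau])$ the gradient of $E$ is $O(\delta)$, and its tangential component is $O(\delta^2)$. So $E(x)-E(\gamma(0))=O(\tau\delta^2)$ on $R_\gamma$.

Consequently, for fixed $x\in R_\gamma$, the function $\mu(\Phi_+(x,y)-\Phi_+(\gamma(0),y))$ varies by $O(c_0^2)$ as $y$ runs over $S_\gamma$. The $\Phi_+$ term therefore has size $\sim\mu^{d-1/2}\delta^{n-1}$.

For the other term, \eqref{grad} gives
\[
\nabla_y\big(\Phi_-(x,y)-\Phi_+(\gamma(0),y)\big)=\omega\cos t+\omega_0\cos t_0+\tfrac i2(x-\gamma(0)),
\]
where $(\omega_0,t_0)$ belongs to the pair $(\gamma(0),y)$. Up to $O(\delta)$, we have $t,t_0\le\frac34$, $|\omega-\omega_0|\le\frac14$, and $|x-\gamma(0)|\le\frac12$. So this gradient has length at least $\frac12$. One integration by parts gains the factor $(\mu\delta)^{-1}\lesssim\mu^{-1/2}$.

We conclude that $|Tf_\gamma|\gtrsim\mu^{d-1/2}\delta^{n-1}\sim\tau^{-(n-1)/2}$ on $R_\gamma$. Since $|R_\gamma|\sim\tau^n\delta^{n-1}$, we get $\int_{R_\gamma}|Tf_\gamma|^2\gtrsim\tau\delta^{n-1}$. Averaging over signs, we find $f=\sum\pm f_\gamma$ with
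\[
\int_{\bigcup R_\gamma}|Tf|^2\gtrsim\tau U,\qquad\|f\|_p\lesssim U^{1/p}.
\]
H\"older's inequality finishes the proof.
\end{proof}

\subsection*{The logarithm on the diagonal}
Let $d=1$. We transfer a standard Besicovitch configuration (see \cite{Ke}) to circles. For $\mathbf e\in\{0,1\}^m$ let
\[
l_{\mathbf e}(X)=\sum_{j=1}^me_j2^{-j}(X-j/m).
\]
If $\mathbf e\ne\mathbf e'$ and $X\ge\frac32$, looking at the first index where they differ gives
\begin{equation}\label{sep}
|l_{\mathbf e}(X)-l_{\mathbf e'}(X)|\ge2^{-m}(X-1)\ge2^{-m-1}.
\end{equation}
If $|X-j/m|\le1/m$ with $0\le j\le m$, all the values $l_{\mathbf e}(X)$ lie within $O(2^{-j}/m)$ of $2^j$ points. So their $O(2^{-m})$-neighborhood has measure $O(m^{-1}+2^{j-m})$. Summing in $j$, we see that the $O(2^{-m})$-neighborhoods of the graphs over $[-\frac1m,1+\frac1m]$ have a union of area $O(1/m)$.

Take $\tau=\arctan\frac12$ and $J=[-\frac\pi4,-\tau]$. The map $X(s)=1-2\tan s$ sends $[0,\tau]$ to $[0,1]$ and $J$ to $[2,3]$. For a large constant $C$ let $\rho=C2^m\delta$, where $m$ is the largest integer with $\rho^2\le\delta$. Then $m\sim\log\mu$.

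Define $a_{\mathbf e}\in\C$ by the identity $\ip{a_{\mathbf e}}{e^{is}}=\rho\cos s\;l_{\mathbf e}(X(s))$, and let $\gamma_{\mathbf e}(s)=a_{\mathbf e}+e^{is}$. Since $|a_{\mathbf e}|\lesssim\rho$, this circle is given in polar coordinates $(r,\phi)$ by
\[
r=1+\rho\cos\phi\;l_{\mathbf e}(X(\phi))+O(\delta),\qquad\phi=s+O(\rho).
\]
By \eqref{sep} the sets $S_{\gamma_{\mathbf e}}$ are disjoint if $C$ is large. We have $U\sim\rho$, and we may take $V\sim\rho/m$. Lemma \ref{tubes} gives $\|\pj\|_{p\to p}\gtrsim(\log\mu)^{1/2-1/p}$ for $2\le p\le4$, and duality handles $\frac43\le p\le2$. This completes the proof of Theorem \ref{main}. \qed

\section{Failure in higher dimensions and the Bochner--Riesz means}

\begin{proof}[Proof of Theorem \ref{fail}]
Let $\rho=\tau^{1/2}$ or $\rho=\tau^{1/3}$, and define $\tau$ by $\mu=\tau^{-5}\rho^{-2}$. Then
\[
\delta=c_0\tau^2\rho,\qquad\rho^3\le\tau\le\rho^2.
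\]
Our circles lie in $\C^2\times\{0\}\subset\C^d$. For small real $\theta,u,\alpha$, let $\gamma=\gamma_{\theta,u,\alpha}$ be the circle with
\[
z=\big(1-u,\ u-\tfrac{u^2}2\big),\qquad v=\Lambda^{-1}\big(i-\theta,\ (1-u)\theta+i(\tfrac u2+\alpha)\big),
\]
where $\Lambda>0$ makes $|v|=1$. Note that $\gamma_{0,0,0}(s)=(e^{is},0)$.

\emph{Separation.} At $(\theta,u,\alpha)=0$ we have $\partial_s\gamma=(ie^{is},0)$ and
\begin{gather*}
\partial_\theta\gamma=2\sin\tfrac s2\,e^{is/2}(-1,1),\qquad\partial_u\gamma=\big(-1,\ \cos\tfrac s2\,e^{is/2}\big),\\
\partial_\alpha\gamma=2\sin\tfrac s2\,e^{is/2}(0,i).
\end{gather*}
The vectors $(e^{is},0)$, $(0,e^{is/2})$, $(0,ie^{is/2})$ form an orthonormal basis of the normal space to $\partial_s\gamma$ in $\C^2$. The components of the three derivatives in this basis have determinant
\[
\begin{vmatrix}-\sin s&2\sin\frac s2&0\\-\cos s&\cos\frac s2&0\\0&0&2\sin\frac s2\end{vmatrix}=-4\sin^4\frac s2.
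\]
So $(s,\theta,u,\alpha)\mapsto\gamma_{\theta,u,\alpha}(s)$ is a diffeomorphism near $(-\frac12,0,0,0)$. Fix a short interval $J$ about $-\frac12$. Let $\Gamma$ correspond to a maximal $C\delta$-separated subset of the box
\[
|\theta|\le\rho,\qquad|u|\le\tau\rho,\qquad|\alpha|\le\tau\rho^3.
\]
If $C$ is large, the sets $S_\gamma$ are disjoint. Every side of the box has length $\gtrsim\delta$, so
\[
U\sim\tau^2\rho^5\delta^{n-4}.
\]

\emph{Compression.} For $w\in\C^2$ let
\[
F_1(w)=|w_1|^2-1+2\re w_2,\qquad F_2(w)=2\im w_2-\im w_1\re w_2,
\]
and put $f_j=F_j\circ\gamma$. We use $\gamma'(0)=v$ and $\gamma''(0)=iv$.

The function $f_1$ is a trigonometric polynomial of degree one, and $f_1(0)=f_1'(0)=0$. Thus $f_1(s)=(1-\cos s)f_1''(0)$. When $u=\alpha=0$ we have $\Lambda^2=1+2\theta^2$ and
\[
f_1''(0)=2|v_1|^2-2\im v_1=2\Lambda^{-2}(1+\theta^2-\Lambda)=O(\theta^4).
\]
Hence, for $\gamma\in\Gamma$ and $0\le s\le\tau$,
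\[
|f_1(s)|\lesssim\tau^2(\theta^4+|u|+|\alpha|)\lesssim\tau^3\rho.
\]

Next, $f_2(0)=0$ and $f_2'(0)=\Lambda^{-1}(2\alpha+u^2/2)$. When $u=\alpha=0$,
\[
f_2''(0)=2\re v_2\,(1-\im v_1)=2\theta\Lambda^{-1}(1-\Lambda^{-1})=O(|\theta|^3).
\]
Also $f_2'''=O(|\theta|+|u|+|\alpha|)$, because $f_2$ vanishes identically for $\gamma_{0,0,0}$. By Taylor's theorem, for $\gamma\in\Gamma$ and $0\le s\le\tau$,
\[
|f_2(s)|\lesssim\tau(|\alpha|+u^2)+\tau^2(|\theta|^3+|u|+|\alpha|)+\tau^3\rho\lesssim\tau^2\rho^3.
\]

On the same arcs we clearly have $|\im w_1|\lesssim\tau$ and $|\re w_2|\lesssim\tau\rho$. Since $\tau\delta\le\tau^3\rho$, all four bounds persist on $R_\gamma$. The functions $\im w_1,\re w_2,F_1,F_2$ are local coordinates near $(1,0)$, and the other $n-4$ coordinates are $O(\tau\delta)$ on $R_\gamma$. Therefore
\[
\Big|\bigcup_{\gamma\in\Gamma}R_\gamma\Big|\lesssim\tau\cdot\tau\rho\cdot\tau^3\rho\cdot\tau^2\rho^3\cdot(\tau\delta)^{n-4}\sim\tau^{n+1}U.
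\]

\emph{Conclusion.} Since $\mu^dU\sim\tau^{-d-6}\rho$, Lemma \ref{tubes} and \eqref{scale} give
\[
\|\pj\|_{p\to q}\gtrsim\tau^{\frac{2d+1}q-d}\big(\tau^{d+6}\rho^{-1}\big)^{\frac1p-\frac1q}.
\]
If $\rho=\tau^{1/2}$, then $\tau=\mu^{-1/6}$ and the right side is $\mu^{\varrho_1}$. If $\rho=\tau^{1/3}$, then $\tau=\mu^{-3/17}$ and it is $\mu^{\varrho_2}$.

For $p=q\ge2$ we have $\varrho=\max\{0,\beta(q)\}$, and $\varrho_2>\varrho$ exactly in the range \eqref{diag}. On the segment \eqref{line} we have $\varrho=-\frac12(\frac1p-\frac1q)$, and
\[
\varrho_1-\varrho=\frac1{12}\Big(\frac{20d+2}{(2d-1)q}-5\Big)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{BR}]
By duality we may assume $p=q\ge2$. Take $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, so that $\pj=\phi(L-\mu)$. Fix an integer $m>\alpha+1$. By the semigroup property of fractional integrals, $\phi(\lambda)=\int(s-\lambda)_+^\alpha\,w(s)\,ds$, where
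\[
w(s)=C_{\alpha,m}\int_s^\infty(u-s)^{m-\alpha-2}\phi^{(m)}(u)\,du.
\]
This function is bounded and vanishes for $s\ge1$. Integration by parts shows that it is $O(|s|^{-\alpha-2})$ as $s\to-\infty$. Thus $w\in L^1$, and
\[
\pj=\int_0^{\mu+1}R^\alpha S_R^\alpha(L)\,w(R-\mu)\,dR.
\]
The hypothesis gives $\|\pj\|_{q\to q}\lesssim\mu^\alpha$, so $\alpha\ge\varrho_2$ by Theorem \ref{fail}. The conjectured critical index equals $\varrho(q,q)$, which is smaller than $\varrho_2$ in the range \eqref{diag}.
\end{proof}

\end{document}
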